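\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{Exact and Pointwise Optimality of Correlated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{correlated sampling}, two players who share a random seed but cannot
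communicate must sample from their own distributions on an $n$-element set, so
that the two samples differ as rarely as possible. At total variation distance
$\delta$, a disagreement probability of $2\delta/(1+\delta)$ is achievable.
Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan showed that this is optimal
over pairs at distance \emph{at most} $\delta$, up to an additive loss that
their proof makes polynomially small in $n$.

We prove the lower bound for pairs at distance \emph{exactly} $\delta$, for every
$\delta\in(0,1)$, which answers a question of Angel and Spinka. We also reduce
the loss to $\exp(-\Omega(\sqrt{n\log n}))$ in general, and to
$\exp(-\Omega(n))$ when $\delta$ is rational or at most $1/3$. For
$\delta\le 1/3$ we determine when the loss disappears: $2\delta/(1+\delta)$ is
exactly optimal on some finite set if and only if $\delta$ is rational.

The proof uses a weighted hard distribution in which rounding errors are carried
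from one scale of weights to the next. We also show that Rivest's conjecture on
the optimality of MinHash holds at all distances below $1/3$, and that it is
false in general.
\end{abstract}

\section{Introduction}

This paper is about the exact cost of \emph{correlated sampling}, a primitive
behind similarity sketches~\cite{Bro}, rounding of linear programs~\cite{KT},
parallel repetition~\cite{Hol} and some forms of speculative
decoding~\cite{DMS}. Alice knows a distribution $P$ on $[n]$ and Bob knows a
distribution $Q$. They see the same random seed and exchange no messages. Each
must produce a sample from his or her own distribution, and they want the samples
to coincide. Their performance is measured against the total variation distance
$\dTV(P,Q)=\frac12\sum_i|P_i-Q_i|$.

\begin{definition}
A \emph{strategy} on $[n]$ consists of a random seed $r$ and two maps $f,g$,
measurable in $r$, such that $f(P,r)$ has law $P$ and $g(Q,r)$ has law $Q$ for
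all distributions $P,Q$ on $[n]$. Its \emph{error} on $(P,Q)$ is
$\Pr_r[f(P,r)\ne g(Q,r)]$.
\end{definition}

Private coins are allowed, since they can be made part of the seed. Throughout
we write
\[
F(\delta):=\frac{2\delta}{1+\delta}.
\]
The following upper bound grew out of Broder's MinHash.

\begin{theorem}[\cite{Bro,KT,Hol}]\label{thm:upper}
For every $n$ there is a strategy on $[n]$ whose error on each pair $(P,Q)$ is at
most $F(\dTV(P,Q))$.
\end{theorem}

Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan~\cite{BGHKRS} proved a
converse. For all $\delta,\gamma\in(0,1)$ and all large $n$, every strategy has
error at least $F(\delta)-\gamma$ on some pair with $\dTV(P,Q)\le\delta$. Their
hard pairs are uniform distributions on two independent random sets. The distance
of such a pair fluctuates on the scale $n^{-1/2}$, and this leaves two questions.

The first is how small the loss $\gamma$ can be made, and whether it can be zero.
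The argument of~\cite{BGHKRS} gives a polynomially small loss. By a separate
argument, the same paper obtains zero loss at $\delta=1/k$ for integers $k\ge3$.

The second is whether the bound holds at each individual distance. Angel and
Spinka~\cite{AS} call $\varphi:[0,1]\to[0,1]$ a \emph{disagreement bound} if
every finite collection of random variables has a coupling in which
$\Pr[X\ne Y]\le\varphi(\dTV(X,Y))$ for all its members $X,Y$. The theorem
of~\cite{BGHKRS} gives $\varphi\ge F$ for non-decreasing $\varphi$, and Angel and
Spinka ask whether monotonicity can be dropped. They prove
$\varphi(\delta)\ge F(\delta)$ for $\delta=1/k$, for $\delta=1-1/k$, and for
fractions whose denominator is large compared with the numerator. They also show
that a disagreement bound that is at most $F$ on an open interval equals $F$
there. In related work, Daliri, Musco and Suresh~\cite{DMS} give a short proof
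for $\delta=1/k$ when $f=g$, Li and Anantharam~\cite{LA} bound the best ratio of
error to distance on $n$ points, and Moulton and Jiang~\cite{MJ} prove a Pareto
optimality theorem. None of these results gives the bound at a general $\delta$.

Our main result addresses both questions. Call a finite family of pairs of
distributions on $[n]$ \emph{$(n,\delta,\gamma)$-hard} if all its pairs are at
distance exactly $\delta$, and every strategy has error at least
$F(\delta)-\gamma$ on one of them.

\begin{theorem}[Main Result]\label{thm:main}
For every $\delta\in(0,1)$ there is $c>0$ such that, for all sufficiently large
$n$, an $(n,\delta,\gamma)$-hard family exists with
\begin{enumerate}
\item[(i)] $\gamma=\exp(-c\sqrt{n\log n})$, for every $\delta$;
\item[(ii)] $\gamma=\exp(-cn)$, if $\delta$ is rational or $\delta\le1/3$;
\item[(iii)] $\gamma=0$, if $\delta$ is rational and $\delta\le 1/3$.
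\end{enumerate}
In (iii) it suffices that $n\ge C_0\,\delta^{-1}\log q$, where $q$ is the
denominator of $\delta$ and $C_0$ is an absolute constant.
\end{theorem}

A coupling of the finitely many distributions in a hard family is a strategy for
those inputs, and it can be extended arbitrarily to other inputs. Letting
$n\to\infty$ in (i) therefore answers the question of Angel and Spinka. (The
endpoints $0$ and $1$ are trivial.)

\begin{corollary}
Every disagreement bound satisfies $\varphi(\delta)\ge F(\delta)$ for all
$\delta\in[0,1]$.
\end{corollary}

The rationality assumption in (iii) is necessary, even if pairs at distance less
than $\delta$ may be used as well.

\begin{theorem}\label{thm:converse}
Let $\delta\in(0,1)$ and $n\ge1$. Unless $\delta$ is a fraction with denominator
at most $(n+1)!$, there are $\gamma>0$ and a strategy on $[n]$ whose error is at
most $F(\delta)-\gamma$ on every pair with $\dTV(P,Q)\le\delta$.
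\end{theorem}

Thus, for $\delta\le1/3$, the value $F(\delta)$ is exactly optimal on some finite
set if and only if $\delta$ is rational. The smallest such set has size between
$\Omega(\log q/\log\log q)$ and $O(\delta^{-1}\log q)$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:lower} builds the hard distribution and proves the parts of
Theorem~\ref{thm:main} that concern all of $(0,1)$. Section~\ref{sec:exact}
proves the parts that concern $\delta\le1/3$. It also treats a conjecture of
Rivest~\cite{Riv} on uniform distributions, which we prove in one range and
refute in another. Section~\ref{sec:converse} proves
Theorem~\ref{thm:converse}, and Section~\ref{sec:open} lists what remains open.

\section{Lower bound at an exact distance}\label{sec:lower}

We work with the \emph{constrained agreement} relaxation of~\cite{BGHKRS}, in
which a player only has to output an element of the support.

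\begin{definition}
Let $(A,B)$ be a random pair of nonempty subsets of a finite set $\Omega$. Then
$\val(A,B)$ is the maximum of $\Pr[f(A)=g(B)]$ over deterministic maps with
$f(A)\in A$ and $g(B)\in B$.
\end{definition}

We abbreviate $f(A),g(B)$ to $f,g$. The plan is to find an element that both
players use very often, and to show that they may as well use it whenever they
can. Angel and Spinka~\cite{AS} use this plan for identical strategies and small
rational distances. We carry it out by means of maximal correlation, and for a
new distribution.

\subsection{Facts about maximal correlation}

The \emph{maximal correlation} $\rho(X,Y)$ of two finitely valued random
variables is the least $\rho\ge0$ such that
$\Cov(\phi(X),\psi(Y))\le\rho\sqrt{\Var\phi(X)\Var\psi(Y)}$ for all real
$\phi,\psi$. Let $H$ be an event determined by $X$, let $H'$ be determined by
$Y$, and put $h=(\Pr[H]+\Pr[H'])/2$. By the AM--GM inequality,
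\begin{equation}\label{eq:rect}
\Pr[H\cap H']\le h^2+\rho(X,Y)\,h(1-h).
\end{equation}

\begin{fact}[Witsenhausen~\cite{Wit}]\label{fact:tensor}
If the pairs $(X_j,Y_j)$ are independent, then
$\rho((X_j)_j,(Y_j)_j)=\max_j\rho(X_j,Y_j)$.
\end{fact}

A \emph{slice pair} is a uniformly random pair of subsets $A,B\subseteq[N]$ with
prescribed $|A|=a$, $|B|=b$ and $|A\cap B|=\ell$. Put
$\chi_k(A)=\prod_{j=1}^k(\one_A(2j-1)-\one_A(2j))$.

\begin{fact}\label{fact:slice}
For a slice pair, $\rho(A,B)$ is the maximum over
$1\le k\le\min\{a,b,N-a,N-b\}$ (or $0$ if this range is empty) of
\[
\lambda_k:=\frac{|\E\,\chi_k(A)\chi_k(B)|}{\sqrt{\E\chi_k(A)^2\;\E\chi_k(B)^2}}.
\]
\end{fact}

This is standard. The functions on $a$-sets split into pairwise non-isomorphic
irreducible $S_N$-modules, indexed by $0\le k\le\min\{a,N-a\}$, and the $k$-th
module is spanned by the translates of $\chi_k$; see, e.g.,~\cite{Fil}.
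Identifying the translates of $\chi_k$ on $a$-sets and on $b$-sets gives an
isomorphism of the $k$-th modules. Conditional expectation commutes with $S_N$,
so by Schur's lemma it is a multiple of this isomorphism on each module.

\begin{lemma}\label{lem:slice}
Let $(A,B)$ be a slice pair.
\begin{enumerate}
\item[(a)] If $N\to\infty$ with $a/N,b/N\to p\in(0,1)$ and $\ell/N\to p^2$, then
$\rho(A,B)\to0$.
\item[(b)] If $N=a+b-\ell$ and $a,b\ge1$, then
$\rho(A,B)^2\le (a-\ell)(b-\ell)/(ab)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On any fixed set of coordinates, $(A,B)$ converges to a pair of independent
$p$-biased sets. Hence $\lambda_k\to0$ for fixed $k$. Now fix $k_0$ and let
$k\ge k_0$. We have $\chi_k(A)\ne0$ exactly when $A$ splits each of the pairs
$\{2j-1,2j\}$, $j\le k$. Given any such $A$, the set $B$ splits the first $k_0$
pairs with probability $(2p(1-p))^{k_0}+o(1)\le2^{-k_0}+o(1)$. So
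$|\E\chi_k(A)\chi_k(B)|\le(2^{-k_0}+o(1))\E\chi_k(A)^2$, and likewise with the
roles exchanged. Thus $\lambda_k\le2^{-k_0}+o(1)$ uniformly in $k\ge k_0$, and
$k_0$ is arbitrary.

(b) Put $s=a-\ell$ and $t=b-\ell$, and write $(x)_k$ for the falling factorial. A
pair is split by both sets exactly when it has one element in $A\setminus B$ and
one in $B\setminus A$, and it then contributes a factor $-1$. Up to the common
factor $2^k/(N)_{2k}$, the three expectations in $\lambda_k$ are $\pm(s)_k(t)_k$,
$(a)_k(t)_k$ and $(b)_k(s)_k$. Hence
$\lambda_k^2=(s)_k(t)_k/((a)_k(b)_k)\le st/(ab)$.
\end{proof}

\subsection{The hard distribution}

We want every element of $A\cup B$ to lie in $A\setminus B$ with probability
exactly $\alpha$, and we want $A\setminus B$ always to carry exactly an $\alpha$
fraction of the weight of $A\cup B$. With equal weights, this needs the
denominator of $\alpha$ to be at most $n$. We use geometrically decreasing
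weights instead, and cancel the rounding error of each scale at the next one.

\begin{definition}\label{def:ladder}
Fix $\alpha\in(0,1/2)$, an integer $M\ge2$, disjoint blocks
$\Omega_1,\dots,\Omega_m$ of sizes $N_j$, and positive integers $u_j\le N_j$. Put
$W_0=0$, $W_j=MW_{j-1}+u_j$ and $W=W_m$. Assume that
\begin{equation}\label{eq:adm}
\alpha W\in\mathbb Z,\qquad \alpha u_j\ge M+1,\qquad (1-2\alpha)u_j\ge2(M+1)
\qquad(1\le j\le m).
\end{equation}
The \emph{ladder} with these parameters is the following random pair $(A,B)$.
\begin{enumerate}
\item Independently for $0\le j\le m$, round $\alpha W_j$ up or down to an
integer $\xi_j$ with mean $\alpha W_j$. Put $s_j=\xi_j-M\xi_{j-1}$ for $j\ge1$.
\item Let $t=(t_j)$ be an independent copy of $s=(s_j)$, and put
$\ell_j=u_j-s_j-t_j$.
\item Independently in each block $\Omega_j$, choose uniformly at random disjoint
sets $S_j,T_j,C_j$ of sizes $s_j,t_j,\ell_j$. Put $A=\bigcup_j(S_j\cup C_j)$ and
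$B=\bigcup_j(T_j\cup C_j)$.
\end{enumerate}
\end{definition}

Since $\xi_0=0$ and $\xi_m=\alpha W$, we have
\begin{equation}\label{eq:carry}
\E s_j=\alpha u_j,\qquad |s_j-\alpha u_j|<M+1,\qquad
\sum_jM^{m-j}s_j=\alpha W,
\end{equation}
and the same holds for $t$. In particular $s_j,t_j,\ell_j>0$, by \eqref{eq:adm}.

\begin{lemma}\label{lem:ladder}
A ladder on $n$ points has the following properties.
\begin{enumerate}
\item[(a)] If $\val(A,B)\le1-2\alpha+\gamma$, then there is an
$(n,\frac{\alpha}{1-\alpha},\gamma)$-hard family.
\item[(b)] For $i\in\Omega_j$ we have $\Pr[i\in A\cup B]=u_j/N_j$ and
$\Pr[i\in A\cap B]=(1-2\alpha)u_j/N_j$.
\item[(c)] If $i\in\Omega_j$ and $N_j>u_j$, then conditioning on
$i\notin A\cup B$ gives the ladder with $i$ deleted from $\Omega_j$ and all other
parameters unchanged.
\item[(d)] $\rho(A,B)$ is at most the larger of $\rho(t,s)$ and the largest
maximal correlation of $(A\cap\Omega_j,B\cap\Omega_j)$ given a value of $(s,t)$.
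The same holds with all laws conditioned on $i\in A\cap B$, for any fixed $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give each element of $\Omega_j$ weight $M^{m-j}$. Then $A\cup B$ has weight
$W$. By \eqref{eq:carry}, both $A\setminus B$ and $B\setminus A$ have weight
$\alpha W$. Let $P_A$ and $Q_B$ be the weights restricted to $A$ and to $B$,
divided by $(1-\alpha)W$. These are distributions at distance exactly
$\alpha/(1-\alpha)$, and $F(\alpha/(1-\alpha))=2\alpha$. For almost every seed, a
strategy maps every $P_A$ into $A$ and every $Q_B$ into $B$. Its average error on
$(P_A,Q_B)$ is therefore at least $1-\val(A,B)\ge 2\alpha-\gamma$.

(b) This follows from symmetry within the block and $\E\ell_j=(1-2\alpha)u_j$.

(c) Given $(s,t)$, the event has probability $1-u_j/N_j$. So conditioning on it
does not change the law of $(s,t)$.

(d) With or without the conditioning, the law of $A$ given $(s,t)$ depends only
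on $t$, that of $B$ depends only on $s$, and the blocks are independent given
$(s,t)$. Let $\rho^*$ be the claimed bound. For $\phi=\phi(A)$ and
$\psi=\psi(B)$, let $\bar\phi(t)$ and $\bar\psi(s)$ be their conditional means
given $(s,t)$. By Fact~\ref{fact:tensor} and two applications of
Cauchy--Schwarz,
\begin{align*}
\Cov(\phi,\psi)&=\Cov(\bar\phi,\bar\psi)+\E\Cov(\phi,\psi\mid s,t)\\
&\le\rho^*\Big(\sqrt{\Var\bar\phi\,\Var\bar\psi}
+\sqrt{\E\Var(\phi\mid s,t)\;\E\Var(\psi\mid s,t)}\Big)
\le\rho^*\sqrt{\Var\phi\,\Var\psi}.\qedhere
\end{align*}
\end{proof}

\subsection{Switching to a popular element}

The next lemma compares $(f,g)$ with the rule that outputs $i$ whenever possible.

\begin{lemma}\label{lem:switch}
Fix an element $i$. Let $H_A=\{i\in A,\ f\ne i\}$ and $H_B=\{i\in B,\ g\ne i\}$,
and put
\[
\Gamma_A=\Pr[H_A,\ i\in B]-\Pr[H_A,\ i\notin B,\ f\in B],\qquad
\Gamma_B=\Pr[H_B,\ i\in A]-\Pr[H_B,\ i\notin A,\ g\in A].
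\]
Then
\[
\Pr[i\in A\cap B]-\Pr[f=g,\ i\in A\cup B]\ \ge\ \Gamma_A+\Gamma_B-2\Pr[H_A\cap H_B].
\]
\end{lemma}

\begin{proof}
By inclusion--exclusion,
\[
\Pr[i\in A\cap B]-\Pr[f=g=i]=\Pr[H_A,\ i\in B]+\Pr[H_B,\ i\in A]-\Pr[H_A\cap H_B].
\]
If $f=g\ne i$ and $i\in A\cup B$, then one of the events $H_A\cap H_B$,
$\{H_A,\ i\notin B,\ f\in B\}$ and $\{H_B,\ i\notin A,\ g\in A\}$ occurs.
Subtract their probabilities.
\end{proof}

Call $(A,B)$ \emph{$(p,\eta)$-regular} if $\rho(A,B)\le\eta$ and the following
holds for every set $K\subseteq\Omega$ with $|K|\le1/\eta$. Given any value of
$A$, the law of $B\cap K$ is within total variation distance $\eta$ of a
$p$-biased subset of $K$, and the same is true with $A$ and $B$ exchanged. For
independent $p$-biased sets, \cite{BGHKRS} shows that it is optimal to output the
smallest element. We need a stable form of that result.

\begin{lemma}\label{lem:regular}
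For every $p\in(0,1)$ there is $\eta>0$ with the following property. If $(A,B)$
is $(p,\eta)$-regular and $\Pr[f=g]\ge\frac p{2-p}-\eta$, then some element $i$
satisfies $\Pr[f=g,\ i\in A\cup B]\le\Pr[i\in A\cap B]$.
\end{lemma}

\begin{proof}
Put $x_i=(\Pr[f=i]+\Pr[g=i])/2$. Number the elements so that
$x_1\ge x_2\ge\cdots$, and extend the sequence by zeros. Summing \eqref{eq:rect}
over the events $\{f=i\}\cap\{g=i\}$ gives $\Pr[f=g]\le\sum_ix_i^2+\eta$. Hence
$\sum_ix_i^2\ge\frac p{2-p}-2\eta$.

Let $y_i=p(1-p)^{i-1}$, so that $\sum_iy_i^2=\frac p{2-p}$. Put
$\eta'=\max\{\eta,(1-p)^{1/\eta}\}$. For every $k$,
\[
\sum_{i\le k}x_i\le1-(1-p)^k+\eta'=\sum_{i\le k}y_i+\eta'.
\]
Indeed, for $k\le1/\eta$ this follows from regularity, because a player can
output one of the first $k$ elements only if the input contains one. For larger
$k$ the right side is at least $1$. Summation by parts gives
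\[
\sum_ix_i(y_i-x_i)=\sum_k(x_k-x_{k+1})\sum_{i\le k}(y_i-x_i)\ge-\eta'.
\]
Consequently
\[
(p-x_1)^2\le\sum_i(y_i-x_i)^2
=\sum_iy_i^2-\sum_ix_i^2-2\sum_ix_i(y_i-x_i)\le4\eta'.
\]

Apply Lemma~\ref{lem:switch} with $i=1$, and let $h=(\Pr[H_A]+\Pr[H_B])/2$. Then
$h\le p+\eta-x_1\le\eta+2\sqrt{\eta'}$. Conditioning on $A$ and using regularity
with $K=\{1,f(A)\}$ gives
\[
\Gamma_A\ge\big(p-p(1-p)-2\eta\big)\Pr[H_A]=(p^2-2\eta)\Pr[H_A],
\]
and likewise for $\Gamma_B$. By \eqref{eq:rect},
$\Pr[H_A\cap H_B]\le h^2+\eta h$. The right side in Lemma~\ref{lem:switch} is
thus at least $2h(p^2-3\eta-h)$, which is nonnegative when $\eta$ is small.
\end{proof}

Ladders are closed under deleting an element, so we can apply this lemma many
times.

\begin{lemma}\label{lem:peel}
For every $\delta\in(0,1)$ there is $c_1>0$ with the following property. Suppose
that $N_j=N\ge1/c_1$ and $u_j=u$ for all $j$, that $\alpha W\in\mathbb Z$, and
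that
\[
|u/N-(1-\delta^2)|\le c_1,\qquad M\le c_1N,\qquad
\Big|\alpha-\frac\delta{1+\delta}\Big|\le c_1 .
\]
Then \eqref{eq:adm} holds, and the ladder has
$\val(A,B)\le1-2\alpha+\delta^{\lfloor c_1N\rfloor}$.
\end{lemma}

\begin{proof}
Let $p=1-\delta$, and take $\eta$ from Lemma~\ref{lem:regular}. For small $c_1$,
condition \eqref{eq:adm} holds, and $1-2\alpha\ge\frac p{2-p}-\eta$,
$\;1-u/N\le\delta$ and $u<(1-c_1)N$.

We claim that, for small $c_1$, every ladder obtained by deleting at most $c_1N$
elements is $(p,\eta)$-regular. Let $N'_j$ be its block sizes. As $c_1\to0$, we
have $N_j'\to\infty$, and \eqref{eq:carry} gives
\[
s_j/N_j',\ t_j/N_j'\to p(1-p),\qquad \ell_j/N_j'\to p^2 ,
\]
uniformly in $m$, $j$, the deleted set and the value of $(s,t)$. The vectors $s$
and $t$ are independent, so Lemmas~\ref{lem:ladder}(d) and~\ref{lem:slice}(a)
give $\rho(A,B)\to0$. Given $(A,s,t)$, the set $B$ consists of independent
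uniformly random subsets of the sets $A\cap\Omega_j$ and $\Omega_j\setminus A$,
of prescribed sizes. All these ground sets grow, and all the densities tend to
$p$. The same holds with $A$ and $B$ exchanged. This proves the claim.

Fix $f,g$, and suppose that the excess $e_0=\Pr[f=g]-(1-2\alpha)$ is positive.
Let $i$ be given by Lemma~\ref{lem:regular}, and let $e_1$ be the excess
conditioned on $i\notin A\cup B$. By Lemma~\ref{lem:ladder}(b),
\[
e_0=\big(\Pr[f=g,\ i\in A\cup B]-\Pr[i\in A\cap B]\big)+\Pr[i\notin A\cup B]\,e_1
\le\Pr[i\notin A\cup B]\,e_1 .
\]
Hence $e_1>0$ and $e_0\le\delta e_1$. By Lemma~\ref{lem:ladder}(c) and the claim,
we can repeat the argument in the conditioned ladder. At each step the chosen
element is absent with probability $1-u/N_j'\le1-u/N\le\delta$. The excess never
exceeds $1$, so $\lfloor c_1N\rfloor$ steps give
$e_0\le\delta^{\lfloor c_1N\rfloor}$.
\end{proof}

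One extra point lets us move to a nearby distance.

\begin{lemma}\label{lem:shrink}
Let $0<\delta\le\delta'<1$ and $\theta=1-\delta/\delta'$. If there is an
$(n,\delta',\gamma)$-hard family, then there is an
$(n+1,\delta,\gamma+\theta)$-hard family.
\end{lemma}

\begin{proof}
Replace each distribution $P$ by $\widehat P$, which equals $(1-\theta)P$ on
$[n]$ and has mass $\theta$ at $n+1$. The distances become $\delta$. Given a
strategy on $[n+1]$, define one on $[n]$ as follows. Run the given strategy on
$\widehat P$, and if it outputs $n+1$, draw a private sample from $P$ instead.
The output has law $P$, and the error rises by at most $\theta$. So the given
strategy has error at least
$F(\delta')-\gamma-\theta\ge F(\delta)-\gamma-\theta$ on some pair
$(\widehat P,\widehat Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), and of (ii) for rational $\delta$]
A hard family remains hard on a larger ground set. Put
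$\alpha_0=\delta/(1+\delta)$. For (i), take
\[
N=\lfloor\sqrt{n\log n}\rfloor,\quad m=\lfloor(n-1)/N\rfloor,\quad
M=\lfloor\sqrt N\rfloor,\quad u=\lfloor(1-\delta^2)N\rfloor .
\]
Then $W\ge M^{m-1}=\exp(\Omega(\sqrt{n\log n}))$. Let
$\alpha=\lceil\alpha_0W\rceil/W$ and $\delta'=\alpha/(1-\alpha)$, so that
$\delta\le\delta'\le\delta+O(1/W)$. For large $n$, Lemmas~\ref{lem:peel}
and~\ref{lem:ladder}(a) give an
$(n-1,\delta',\delta^{\lfloor c_1N\rfloor})$-hard family. Now apply
Lemma~\ref{lem:shrink}, with $\theta=O(1/(\delta W))$.

If $\delta$ is rational, take $m=1$, $M=2$, $N=n$ and $\alpha=\alpha_0$. Let $u$
be a multiple of the denominator of $\alpha_0$ nearest to $(1-\delta^2)n$. The
same two lemmas give an $(n,\delta,\delta^{\lfloor c_1n\rfloor})$-hard family.
\end{proof}

\section{Exact bounds over a fixed finite set}\label{sec:exact}

Exact optimality was first considered by Rivest~\cite{Riv}, for uniform
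distributions. Let $\mathcal G^n_{a,b,\ell}$ be the family of pairs of uniform
distributions on sets $A,B\subseteq[n]$ with $|A|=a$, $|B|=b$ and
$|A\cap B|=\ell$. These pairs are at distance $1-\ell/\max\{a,b\}$. In MinHash,
each player outputs the first element of the input set in a shared random order.
Its error on these pairs is $1-\ell/(a+b-\ell)$. Rivest found a better strategy
for $\ell=1$ and $n=a+b-1$, and made the following conjecture, which we quote in
the form recorded in~\cite{BGHKRS}.

\begin{conjecture}[Rivest]\label{conj}
If $a,b\ge\ell\ge2$ and $n\ge a+b-\ell$, then every strategy has error at least
$1-\ell/(a+b-\ell)$ on some pair in $\mathcal G^n_{a,b,\ell}$.
\end{conjecture}

The case $a=b=\ell+1$ is proved in~\cite{BGHKRS}. For identical strategies, the
case in which $a=b$ is large compared with $a-\ell$ is proved in~\cite{AS}.

\begin{theorem}\label{thm:rivest}
Let $a,b\ge\ell\ge2$ and $n\ge a+b-\ell$.
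\begin{enumerate}
\item[(i)] If $3\ell>2\max\{a,b\}$, then Conjecture~\ref{conj} holds for
$(n,a,b,\ell)$.
\item[(ii)] If $(a-\ell)(b-\ell)>(\ell-1)(a+b-2\ell)$, then it fails for
$(n,a,b,\ell)$.
\end{enumerate}
\end{theorem}

So for $a=b$ the conjecture is true at distances below $1/3$ and false at
distances $2/3$ and above. For example, when $(n,a,b,\ell)=(8,5,5,2)$ the players
can agree with probability $15/56$, while MinHash achieves $14/56$.

\subsection{Proofs of Theorem~\ref{thm:rivest}(i) and of
Theorem~\ref{thm:main} for $\delta\le1/3$}

If $A\cup B$ is always the whole ground set, a single switch settles the value,
and nothing is lost.

\begin{lemma}\label{lem:cover}
Suppose that $A\cup B=\Omega$ always, and that $\Pr[i\in A\cap B]=J>0$ for every
$i$. Let $\sigma>0$ and $\kappa,\rho\in[0,1]$. Suppose that the following hold,
also with $A$ and $B$ exchanged.
\begin{enumerate}
\item[(H1)] $\Pr[i\in B\mid A]\le\sigma J$ whenever $i\in A$.
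\item[(H2)] $\Pr[i\notin B,\ i'\in B\mid A]\le\kappa\Pr[i\in B\mid A]$ whenever
$i,i'\in A$ are distinct.
\item[(H3)] For every $i$, the maximal correlation of $(A,B)$ conditioned on
$i\in A\cap B$ is at most $\rho$.
\end{enumerate}
If $\sigma(\kappa+\rho)\le1$, then $\val(A,B)\le J$.
\end{lemma}

\begin{proof}
Fix $f,g$, and put
$x_k=\frac12\big(\Pr[f=k\mid k\in A\cap B]+\Pr[g=k\mid k\in A\cap B]\big)$. By
(H1),
\[
\sum_kx_k=\frac{\Pr[f\in B]+\Pr[g\in A]}{2J}\le\sigma .
\]
Let $i$ maximize $x_i$, and put $h=1-x_i$.

Suppose first that $(1-\rho)h\ge1-\kappa-\rho$. By (H3) and \eqref{eq:rect},
\[
\Pr[f=g]\le J\sum_kx_k\big(\rho+(1-\rho)x_k\big)
\le J\sigma\big(1-(1-\rho)h\big)\le J\sigma(\kappa+\rho)\le J .
\]

Otherwise, apply Lemma~\ref{lem:switch} to $i$. Conditioned on $i\in A\cap B$,
the events $H_A$ and $H_B$ have average probability $h$. So (H2) gives
$\Gamma_A+\Gamma_B\ge2Jh(1-\kappa)$, while (H3) and \eqref{eq:rect} give
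$\Pr[H_A\cap H_B]\le Jh(\rho+(1-\rho)h)$. Since $i\in A\cup B$ always, we obtain
\[
J-\Pr[f=g]\ge2Jh\big(1-\kappa-\rho-(1-\rho)h\big)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rivest}(i)]
We may assume that $n=a+b-\ell$. Let $(A,B)$ be the slice pair, so that
$J=\ell/n$. Put $s=a-\ell$ and $t=b-\ell$. The hypothesis says that
$2s,2t\le\ell-1$. Hence $s/(a-1)$ and $t/(b-1)$ are at most $1/3$.

For $i\in A$ we have $\Pr[i\in B\mid A]=\ell/a=(1+t/a)J\le\frac32J$. The ratio of
the two probabilities in (H2) is $s/(a-1)\le1/3$. The same bounds hold for $B$.
Conditioning on $i\in A\cap B$ leaves a slice pair that covers the other $n-1$
points. By Lemma~\ref{lem:slice}(b), its maximal correlation is at most
$\sqrt{st/((a-1)(b-1))}\le1/3$. Lemma~\ref{lem:cover} now applies with
$\sigma=3/2$ and $\kappa=\rho=1/3$, and gives $\val(A,B)\le\ell/n$. Averaging
over the seed finishes the proof.
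\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $\alpha=\delta/(1+\delta)\le1/4$ and $J=1-2\alpha\ge1/2$. The denominator $D$
of $\alpha$ is at most $2q$. Write $D=\sum_{j=1}^md_j2^{m-j}$ with digits
$d_j\in\{1,2\}$. This is always possible, and $m\le\log_2(D+1)$. Take the ladder
with
\[
M=2,\qquad N_j=u_j=d_ju,\qquad u=\lceil400/\delta\rceil\ge1200 .
\]
Then $W=uD$, so \eqref{eq:adm} holds. The ladder has $O(\delta^{-1}\log q)$
points. Its union is always the whole ground set, and $\Pr[i\in A\cap B]=J$ for
all $i$. By Lemma~\ref{lem:ladder}(a), it suffices to check the hypotheses of
Lemma~\ref{lem:cover}. The ladder is symmetric in $A$ and $B$, so we check one
side only.

Let $a_j=u_j-t_j$ and $b_j=u_j-s_j$ be the sizes of $A\cap\Omega_j$ and
$B\cap\Omega_j$. By \eqref{eq:carry}, both $s_j/u_j$ and $t_j/u_j$ are within
$0.0025$ of $\alpha$. It follows that, for all $j$ and all values of $(s,t)$,
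\begin{equation}\label{eq:num}
\frac{\ell_j}{Ju_j}\in[0.99,1.01],\qquad
\frac{\ell_j}{a_j}\cdot\frac{1-\alpha}{J}\in[0.986,1.015],\qquad
\frac{s_j}{a_j-1},\ \frac{t_j}{b_j-1}\le0.34 .
\end{equation}

We check (H1) and (H2) conditioned on $(A,s,t)$, which suffices by averaging. Let
$i\in A\cap\Omega_j$. Then $i\in B$ with probability $\ell_j/a_j\le1.36J$. Let
$i'\in A\cap\Omega_k$ be another element. If $k=j$, the ratio in (H2) is
$s_j/(a_j-1)\le0.34$. If $k\ne j$, it is
\[
\frac{s_j}{a_j}\cdot\frac{\ell_k/a_k}{\ell_j/a_j}
\le0.34\cdot\frac{1.015}{0.986}<0.36 .
\]

For (H3), conditioning on $i\in A\cap B$ multiplies the product law of $(s,t)$ by
the density $\ell_j/(Ju_j)$. By \eqref{eq:num}, the new joint law has density in
$[0.99/1.01^2,\ 1.01/0.99^2]\subset[0.96,1.04]$ with respect to the product of
its own marginals. So, for centered $\phi(t)$ and $\psi(s)$, we have
$\E\phi\psi\le0.04\,\E|\phi|\,\E|\psi|$, and hence $\rho(t,s)\le0.04$. Given
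$(s,t)$, each block is a slice pair that covers its ground set, once $i$ is
removed from its own block. By Lemma~\ref{lem:slice}(b) and \eqref{eq:num}, its
maximal correlation is at most $0.34$. Lemma~\ref{lem:ladder}(d) gives (H3) with
$\rho=0.34$.

Finally, $1.36\,(0.36+0.34)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for $\delta\le1/3$]
Let $k$ be the largest integer with $n-1\ge C_0\delta^{-1}\log(3\cdot2^k)$, and
put $q=3\cdot2^k$. For large $n$ we have $k=\Omega(\delta n)$. The fraction
$\delta'=\lceil\delta q\rceil/q$ lies in $[\delta,1/3]$, so part (iii) gives an
$(n-1,\delta',0)$-hard family. Apply Lemma~\ref{lem:shrink}, with
$\theta\le1/(\delta q)$.
\end{proof}

\subsection{A strategy that beats MinHash}

Rivest's strategy for $\ell=1$ uses perfect matchings between the players'
inputs. We use a small matching of this kind on just three elements.

\begin{proof}[Proof of Theorem~\ref{thm:rivest}(ii)]
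It suffices to give deterministic maps $f,g$ that agree with probability more
than $\ell/(a+b-\ell)$ on the slice pair. Indeed, relabel the ground set by a
shared random permutation before applying them. Then each output is uniform on
the input set, and every pair has the same agreement probability.

Put $s=a-\ell$ and $t=b-\ell$, and suppose first that $n=a+b-\ell$. Identify
three of the elements with $\mathbb Z_3$. The players act as follows.
\begin{itemize}
\item A player who holds all three elements outputs $0$.
\item A player who holds exactly one of them outputs it.
\item If Alice lacks only $j$, she outputs $j+1$. If Bob lacks only $j$, he
outputs $j-1$.
\item A player who holds none of them outputs any element of the input set.
\end{itemize}
Label each of the three elements $S$, $T$ or $C$ according as it lies in
$A\setminus B$, $B\setminus A$ or $A\cap B$. The table lists the multisets of
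labels that contain a $C$. For each one, it gives the probability of a single
arrangement multiplied by $n(n-1)(n-2)$, the number of arrangements on which the
players agree, and the number in which the element $0$ has label $C$.
\[
\begin{array}{l|cccccc}
\text{labels}&CCC&SCC&TCC&SSC&TTC&STC\\\hline
\text{weight}&\ell(\ell-1)(\ell-2)&s\ell(\ell-1)&t\ell(\ell-1)
&s(s-1)\ell&t(t-1)\ell&st\ell\\
\text{agree}&1&1&1&1&1&3\\
0\in A\cap B&1&2&2&1&1&2
\end{array}
\]
In the last column, the players agree when Alice lacks $j$ and Bob lacks $j+2$.
Since $\Pr[0\in A\cap B]=\ell/n$, comparing the last two rows gives
\begin{equation}\label{eq:gain}
\Pr[f=g]\ge\frac\ell n+\frac{\ell\,\big(st-(\ell-1)(s+t)\big)}{n(n-1)(n-2)}>\frac\ell n .
\end{equation}

For larger $n$, let $Z$ consist of the last $a+b-\ell$ elements. A player whose
set lies inside $Z$ uses the rule above. Any other player outputs the smallest
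element of the input set. Compare this with always outputting the smallest
element, which agrees with probability $\ell/(a+b-\ell)$. Unless $A\cup B=Z$, the
two rules agree on exactly the same pairs. Conditioned on $A\cup B=Z$, an event
of positive probability, the new rule is strictly better by \eqref{eq:gain}.
\end{proof}

\section{Better strategies at irrational distances}\label{sec:converse}

We start from the \emph{clock strategy}, also known as Gumbel sampling. Its seed
consists of independent standard exponential variables $E_1,\dots,E_n$, and on
input $P$ it outputs $\argmin_{i\in\supp P}E_i/P_i$. Write
$C=\supp P\cap\supp Q$. The following is proved in~\cite[Section~2]{AS}, and the
formula is also in~\cite{MJ}.

\begin{fact}\label{fact:clock}
The clock strategy agrees on $(P,Q)$ with probability
\[
\sum_{i\in C}\Big(\sum_j\max\Big\{\frac{P_j}{P_i},\frac{Q_j}{Q_i}\Big\}\Big)^{-1}
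\ \ge\ 1-F(\dTV(P,Q)),
\]
with equality if and only if $P_i=Q_i$ for all $i\in C$.
\end{fact}

If this strategy cannot be improved, duality provides a hard distribution on
pairs. By perturbing the clocks, we show that this distribution must be balanced
as in Lemma~\ref{lem:ladder}(b). Such balance is possible only for rational
$\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $J=1-F(\delta)$, and suppose that no strategy as in the theorem exists.

\medskip\noindent\emph{Step 1: a hard distribution.}
Let $\mathcal K$ be the compact set of pairs at distance at most $\delta$. Call a
strategy \emph{continuous} if its agreement probability is a continuous function
on $\mathcal K$. These functions form a convex set. By assumption and
compactness, this set misses the open convex set of continuous functions that
exceed $J$ everywhere. By the Hahn--Banach and Riesz theorems, there is a
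probability measure $\pi$ on $\mathcal K$ under which every continuous strategy
has average agreement at most $J$.

The clock strategy is continuous, because its outputs converge almost surely when
the inputs converge. By Fact~\ref{fact:clock}, its average agreement is exactly
$J$, and $\pi$-almost every pair has $\dTV(P,Q)=\delta$ and $P=Q$ on $C$.

Choose an inclusion-minimal set $U$ for which the event
$\supp P\cup\supp Q=U$ has positive $\pi$-measure. Let $\E_U$ denote expectation
conditioned on this event, and put $d=|U|$. For such a pair let
$w_i=\max\{P_i,Q_i\}/(1+\delta)$. Then $w$ is a positive probability vector on
$U$, and $w(C):=\sum_{i\in C}w_i=J$. Neither support is all of $U$. The clock
strategy agrees exactly on the event
\[
\mathcal A=\Big\{\argmin_{i\in U}E_i/w_i\in C\Big\}.
\]

\medskip\noindent\emph{Step 2: perturbing the clocks.}
Let $h=\prod_{i\in U}h_i(E_i)$, where each $h_i(E_i)$ is bounded and has mean
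zero. We claim that
\begin{equation}\label{eq:perturb}
\E_U\,\E_E[h\,\one_{\mathcal A}]=0 .
\end{equation}
By scaling, assume that $|h|\le1/2$. For $\tau>0$, let $\mathcal E_\tau$ be the
event that $E_j\le\tau$ for all $j\notin U$. We modify the clock strategy on
$\mathcal E_\tau$ only. There, we redraw the clocks in $U$ from their original
law multiplied by the density $1+h$. On input $P$, let $P'$ be the resulting law
of the output given $\mathcal E_\tau$, and let $P''$ be the original law given
$\mathcal E_\tau$. The player restores the correct law by the usual maximal
coupling. That is, she keeps her output $i$ with probability
$\min\{1,P''_i/P'_i\}$, and otherwise draws privately from the normalization of
$(P''-P')_+$. This correction is used with probability $\dTV(P',P'')$.

The result is a valid strategy. It is continuous: the law of the uncorrected
pair of outputs is continuous in $(P,Q)$, and the correction of $i$ is continuous
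in $P$ wherever $P'_i>0$. Let $\Delta_\tau(P,Q)$ be its gain in agreement over
the clock strategy, conditioned on $\mathcal E_\tau$. By Step~1,
$\int\Delta_\tau\,d\pi\le0$. There are three kinds of pairs.
\begin{itemize}
\item The union of the supports is $U$. Each player then ignores at least one
clock in $U$, and integrating out that clock removes $h$. So no correction is
made, and $\Delta_\tau=\E_E[h\one_{\mathcal A}]$.
\item The union is not contained in $U$. Consider a player with mass outside $U$.
In both strategies, with probability tending to $1$ as $\tau\to0$, she outputs
the winner among her elements outside $U$. That winner does not depend on the
redrawn clocks, so the probability of a correction also tends to $0$. A player
with no mass outside $U$ outputs an element of $U$ in both strategies. Hence
$\Delta_\tau\to0$.
\item The union is a proper subset of $U$. These pairs have $\pi$-measure zero.
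\end{itemize}
By dominated convergence, the left side of \eqref{eq:perturb} is at most $0$.
Replacing $h$ by $-h$ proves the claim.

\medskip\noindent\emph{Step 3: a differential identity.}
For $c\in(1,\infty)^U$, take $h_i(x)=(1-c_ix)e^{-(c_i-1)x}$. This function is
bounded and has mean zero, and $h_i(x)e^{-x}$ is the derivative in $c_i$ of the
density $c_ie^{-c_ix}$. Put $\Lambda=\sum_{i\in U}c_iw_i$,
$\Lambda_C=\sum_{i\in C}c_iw_i$ and $\Pi=\prod_{i\in U}w_i$. If the clocks have
rates $c_i$, then $\mathcal A$ has probability $\Lambda_C/\Lambda$. Therefore
\[
\E_E[h\one_{\mathcal A}]
=\Big(\prod_{i\in U}\frac{\partial}{\partial c_i}\Big)\frac{\Lambda_C}{\Lambda}
=(-1)^{d-1}(d-1)!\;\frac{\Pi}{\Lambda^d}\Big(|C|-d\,\frac{\Lambda_C}{\Lambda}\Big).
\]
For a smooth function $G(w)$, define
\[
\mathcal DG=\sum_{i\in U}(\one_C(i)-J)\,w_i\,\frac{\partial G}{\partial w_i}.
\]
Direct differentiation gives
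$\mathcal D(\Pi\Lambda^{-d})=\Pi\Lambda^{-d}(|C|-d\Lambda_C/\Lambda)$. So
\eqref{eq:perturb} says that
\begin{equation}\label{eq:div}
\E_U\,\mathcal D(\Pi G)=0
\end{equation}
for $G=\Lambda^{-d}$. Since $w(C)=J$, the operator $\mathcal D$ differentiates
along the simplex $\sum_iw_i=1$, so only the values of $G$ on the simplex matter.
There, the partial derivatives of $\Lambda^{-d}$ in $c$ at $c=(2,\dots,2)$ are
nonzero multiples of the monomials in $w$, and every monomial arises. Hence
\eqref{eq:div} holds for all polynomials $G$. By $C^1$ approximation on the
closed simplex, it holds for all smooth $G$.

\medskip\noindent\emph{Step 4: balance.}
Fix $C'\subseteq U$ and a polynomial $\beta(w)$, and put $L=w(C')-J$. Apply
\eqref{eq:div} to $G=\beta Le^{-L^2/\zeta^2}$, and let $\zeta\to0$. The integrand
stays bounded and converges to $\Pi\beta\,\one[L=0]\,\mathcal DL$. Thus
\[
\E_U\Big[\Pi\,\beta(w)\,\one[w(C')=J]\sum_{i\in C'}w_i(\one_C(i)-J)\Big]=0 .
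\]
Put $v_i=\E_U[\one_C(i)\mid w]-J$. Since $\beta$ is arbitrary and $\Pi>0$, for
almost every $w$ we have $\sum_{i\in C'}w_iv_i=0$ for all $C'$ with $w(C')=J$.
Averaging $C'$ over the conditional law of $C$ given $w$ yields
$\sum_i(v_i+J)w_iv_i=0$. Also $\sum_iw_iv_i=0$, because $w(C)=J$. Hence
$\sum_iw_iv_i^2=0$, and so $v=0$.

\medskip\noindent\emph{Step 5: rationality.}
Fix such a $w$. By Step~4, $J\one_U$ is a convex combination of vectors $\one_C$
with $w(C)=J$. So we can write $\one_U=\sum_{k=1}^{d'}\mu_k\one_{C_k}$, where the
vectors $\one_{C_k}$ are linearly independent, $d'\le n$, and $w(C_k)=J$. Taking
the inner product with $w$ gives $1/J=\sum_k\mu_k$. By Cramer's rule,
$\mu_k=D_k/D_0$, where $D_0,\dots,D_{d'}$ are determinants of $0$--$1$ matrices of
order $d'$. Each has absolute value at most $n!$. Therefore
\[
\delta=\frac{1/J-1}{1/J+1}=\frac{D_1+\dots+D_{d'}-D_0}{D_1+\dots+D_{d'}+D_0}
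\]
has denominator at most $(n+1)!$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

\subsection{Negatively correlated sets}
The authors of~\cite{BGHKRS} asked whether MinHash remains optimal when the two
sets are negatively correlated. Theorem~\ref{thm:rivest} shows that the answer
depends on the distance. Take $a=b$ and $n=2a-\ell$, where the correlation is as
negative as the set sizes allow. For $\delta<1/3$, MinHash is exactly optimal.
For fixed $\delta>2/3$, the gain in \eqref{eq:gain} tends to a positive constant
as $n\to\infty$. We do not know where the behavior changes between $1/3$ and
$2/3$.

\subsection{Exact optimality above $1/3$}
Is $F(\delta)$ exactly optimal on some finite set for every rational $\delta$?
For $\delta\ge2/3$, Theorem~\ref{thm:rivest}(ii) rules out the families
$\mathcal G^n_{a,a,\ell}$ with $\ell\ge2$ as witnesses, but it says nothing about
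weighted families.

\subsection{The size of the loss}
For irrational $\delta>1/3$, our loss is $\exp(-\Omega(\sqrt{n\log n}))$ and we
have not obtained an exponential bound. The rate comes from balancing the size of
the blocks in Lemma~\ref{lem:peel} against their number. In the other direction,
Theorem~\ref{thm:converse} shows that the loss is positive at every irrational
$\delta$, but its proof gives no explicit estimate. A quantitative version would
show how close the rates in Theorem~\ref{thm:main} are to the truth.

\end{document}
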